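# Discrete Fréchet distance oracles from two coupled binary searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Farhana, Katz and Ramesh showed that a geometric tree can be stored in near-linear space so that the discrete Fréchet distance between any of its paths and a query curve with at most four vertices can be computed in sublinear time. We give a short proof based on a single three-line algorithm. It needs no decision procedures, heavy paths, dynamic programming or random sampling. For three-vertex queries it also improves the time from $O(\log^4 n)$ to $O(\log^2 n)$.

## 1. Introduction

Let $P=(p_1,\dots,p_m)$ and $Q=(q_1,\dots,q_k)$ be sequences of points in the plane. A *walk* of $P$ and $Q$ gives each $q_h$ a nonempty interval of indices of $P$. The first interval starts at $1$, the last ends at $m$, and each interval after the first starts where the previous one ends or one index later. The *cost* of the walk is the largest distance $\|p_i-q_h\|$ with $i$ in the interval of $q_h$. The *discrete Fréchet distance* $d(P,Q)$ is the least cost of a walk. This is the usual definition, with the matched pairs grouped by their vertex of $Q$.

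Let $T$ be a tree whose $n$ vertices are points in the plane. A *query* consists of two vertices of $T$ and a curve $Q$ with $k$ vertices. It asks for $d(P,Q)$, where $P$ is the path in $T$ from the first vertex to the second. We work in the real RAM model.

**Previous results.** Aronov, Farhana, Katz and Ramesh [1] obtained the following query times, using $O(n\log n)$ space for $k\le3$ and $O^*(n)$ space for $k=4$. Here $O^*$ hides factors $n^\varepsilon$ with $\varepsilon>0$ arbitrarily small.

| | $k=1,2$ | $k=3$ | $k=4$ |
|---|---|---|---|
| $T$ a path | $O(\log^2 n)$ | $O(\log^3 n)$ | $O^*(\sqrt n)$, randomized |
| $T$ any tree | $O(\log^3 n)$ | $O(\log^4 n)$ | $O^*(\sqrt n)$, randomized |

The second row is their main theorem [1, Theorem 2.1]. I know of no other proof of it and of no later improvement. The following theorem implies the whole table.

**Theorem.** *Let $T$ be a tree on $n$ points in the plane.*

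*(a) A structure of size $O(n\log n)$, built in $O(n\log^2 n)$ time, answers queries with $k\le 3$ in $O(\log^2 n)$ time.*

*(b) For every fixed $\varepsilon>0$, a structure of size $O(n\log^2 n)$, built in $O(n^{1+\varepsilon})$ time, answers queries with $k=4$ in $O(n^{1/2+\varepsilon})$ time. With polynomial preprocessing and the same space, the query time is $O(\sqrt n\log^2 n)$.*

*The query algorithms are deterministic and their bounds are worst-case.*

**What is new.** The proof in [1] develops a decision procedure and an optimization procedure for each of $k=2,3,4$ on curves. For $k=4$ it uses annulus reporting and randomized interpolating search. It then passes to trees by a heavy-path decomposition and a dynamic program. Here one search (Lemma 2) handles every $k\le 4$ and runs directly on the tree. For $k=4$ it uses one further primitive (Lemma 4), which also gives a deterministic query algorithm for the local graphs of [1].

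**Credit.** I keep three ideas from [1]: Voronoi diagrams of canonical subpaths and of neighbor sets, the longest admissible prefix and suffix, and the three alternatives for $k=4$. Searching two lists at once is a classical form of prune-and-search; see [7]. Lemma 3 uses the shifting trick, as in [3]. Storing Voronoi diagrams along an order with few crossings goes back to [4].

**Tools.** Write $\operatorname{near}(q,X)$ and $\operatorname{far}(q,X)$ for the least and greatest distance from $q$ to a point of $X$. For empty $X$ these are $\infty$ and $0$. A set of indices stands for the corresponding vertices of $P$. Apart from lowest common ancestor queries [5], we use only two classical facts. Both come from tools that [1] also uses.

**Fact A** (Voronoi diagrams and point location [6, 8]). *A set $X$ of $N$ points in the plane can be preprocessed in $O(N\log N)$ time and $O(N)$ space so that $\operatorname{near}(q,X)$ and $\operatorname{far}(q,X)$ can be computed in $O(\log N)$ time for any $q$.*

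**Fact B** (disk range searching). *Any $N$ points in the plane can be ordered so that every disk separates at most $\kappa(N)$ pairs of consecutive points. One can achieve $\kappa(N)=O(N^{1/2+\varepsilon})$ in $O(N^{1+\varepsilon})$ time [2], or $\kappa(N)=O(\sqrt N)$ in polynomial time [4].*

The first order is the leaf order of the partition tree of [2], which represents the points in a disk by $O(N^{1/2+\varepsilon})$ subtrees. A small change of radius clears the boundary of a disk without changing which points it contains. Hence Fact B holds for both open and closed disks and, by symbolic perturbation, for degenerate inputs.

## 2. The algorithm

Repeating a vertex of $Q$ does not change $d(P,Q)$. So we may assume that $Q=(a,b,z)$ or $Q=(a,b,c,z)$. Put $\delta=d(P,Q)$, and write $P[i,j]$ for the directed path $(p_i,\dots,p_j)$.

For $1\le s,t\le m$, define the costs of the two ends:
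$$\alpha(s)=\operatorname{far}\bigl(a,\{1\}\cup[1,s)\bigr),\qquad \omega(t)=\operatorname{far}\bigl(z,(t,m]\cup\{m\}\bigr).$$
Then $\alpha$ is nondecreasing, $\omega$ is nonincreasing, and $\alpha(1),\omega(m)\le\delta$. Let
$$s^*=\max\{s:\alpha(s)\le\delta\},\qquad t^*=\min\{t:\omega(t)\le\delta\}.$$

Next we define a cost $\mu(s,t)$ for the middle. For $k=3$, let
$$\mu(s,t)=\begin{cases}\operatorname{far}(b,[s,t])&\text{if }s\le t,\\ \operatorname{near}(b,[t,s])&\text{if }s>t.\end{cases}$$
For a directed graph $H$ on points in the plane, let
$$\operatorname{link}(b,c;H)=\min\bigl\{\max(\|p-b\|,\|p'-c\|): p=p'\text{ is a vertex of }H\text{, or }pp'\text{ is an arc of }H\bigr\}.$$
For $k=4$, let
$$\mu(s,t)=\min\bigl\{d(P[s,m],(b,c,z)),\ \ d(P[1,t],(a,b,c)),\ \ \operatorname{link}(b,c;P[t,s])\bigr\},$$
where the last term is omitted unless $t<s$. In both cases put
$$V(s,t)=\max\{\alpha(s),\mu(s,t),\omega(t)\}.$$

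**Lemma 1.** *(i) $V(s,t)\ge\delta$ for all $s,t$. (ii) If $s\ge s^*$ and $t\le t^*$, then $\mu(s,t)\le\delta$.*

*Proof.* (i) A walk on a subcurve starting at $x\le s$ can be extended to the left by giving $a$ the interval $\{1\}\cup[1,x)$. This interval costs $\alpha(x)\le\alpha(s)$. Likewise, a walk ending at $y\ge t$ can be extended to the right by $z$, at cost at most $\omega(t)$. By its definition, $\mu(s,t)$ is the cost of a walk that one or both of these extensions turn into a walk of $P$ and $Q$.

(ii) Take an optimal walk, and let $[x,y]$ be the union of the intervals of the inner vertices of $Q$. Then $\alpha(x),\omega(y)\le\delta$, so $x\le s^*\le s$ and $y\ge t^*\ge t$.

For $k=3$, the interval $[x,y]$ of $b$ contains $[s,t]$ if $s\le t$, and meets $[t,s]$ if $s>t$. Either way, $\mu(s,t)\le\delta$.

For $k=4$, let $b$ have the interval $[x,i]$ and $c$ the interval $[j,y]$, where $j\in\{i,i+1\}$. If $s\le i$, restricting the walk to $P[s,m]$ and $(b,c,z)$ bounds the first term of $\mu$ by $\delta$. If $j\le t$, the second term is bounded symmetrically. Otherwise $t\le j-1\le i<s$ and $j\le s$, so the pair $(p_i,p_j)$ bounds the third term. ∎

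In particular, $\delta=V(s^*,t^*)$. Binary search would find $s^*$ by asking questions "is $\alpha(s)\le\delta$?", and $t^*$ by asking "is $\omega(t)\le\delta$?". We do not know $\delta$. But if the two searches run together, then unless we have already hit $\delta$, we can answer one of their two pending questions.

Formally, a *search* for $s^*$ or $t^*$ is a procedure that asks such questions, stops whatever the answers, and outputs an index, which is its target if all the answers were true. Its *current index* is the one it is asking about, or its output if it has finished. Its *value* is $\alpha$ or $\omega$, respectively, of that index.

> **Algorithm.** Start a search for $s^*$ and a search for $t^*$, and repeat the following round.
>
> 1. Record $V=V(s,t)$, where $s$ and $t$ are the current indices.
> 2. If both searches have finished, return the least number recorded.
> 3. If some unfinished search has value $V$, answer "no" to one such search. Otherwise answer "yes" to an unfinished search whose value is least among the unfinished ones.

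**Lemma 2.** *The algorithm returns $\delta$.*

*Proof.* By Lemma 1(i), every recorded number is at least $\delta$. Suppose that all of them exceed $\delta$. We show by induction that every answer is true.

A "no" is true because $V>\delta$. Consider a "yes". No unfinished search has value $V$. By induction, a finished search is at its target, so its value is at most $\delta<V$. Therefore $\mu(s,t)=V>\delta$, and Lemma 1(ii) gives $s<s^*$ or $t>t^*$. The search concerned is not at its target, so it is unfinished, and by monotonicity its value is at most $\delta$. Thus the least value of an unfinished search is at most $\delta$, and the "yes" is true.

The last round therefore records $V(s^*,t^*)=\delta$, a contradiction. ∎

## 3. Running the algorithm on a tree

**Lemma 3.** *In $O(n\log n)$ time one can choose a family of paths of $T$, called blocks, with $O(n\log n)$ vertices in total, such that:*

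*(i) each block has $2^j$ edges for some $j\ge0$, and if $j\ge1$ its two halves are blocks;*

*(ii) every path of $T$ is a concatenation of blocks, at most four of each length, which can be found in $O(\log^2 n)$ time.*

*Proof.* Root $T$ and let $h(v)=\operatorname{depth}(v)+\sigma$, for an integer $\sigma$ to be chosen. Let $S_j$ be the set of vertices $v$ with $2^j\mid h(v)$. It depends only on the $j$ lowest bits of $\sigma$. The two choices of the next bit give complementary subsets of $S_j$ as $S_{j+1}$. Always choosing the smaller one, we get $|S_j|\le n/2^j$ for $0\le j\le\log_2 n$.

For each $v\in S_j$ of depth at least $2^j$, make the upward path of $2^j$ edges from $v$ a block. For each $j$ these blocks have at most $2n$ vertices in total. Property (i) holds because $v$ and the midpoint of its block both lie in $S_{j-1}$.

For (ii), cut the path at the lowest common ancestor of its ends. On each part, $h$ runs through an interval of integers. Tile this interval by its maximal dyadic subintervals $[i2^j,(i+1)2^j]$. There are at most two of each length, and each corresponds to a block. To find them, climb from the lower end, always taking the longest block that starts at the current vertex and does not overshoot. ∎

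**Proof of Theorem (a).** Apply Fact A to the interior vertices of every block. This takes $O(n\log n)$ space and $O(n\log^2 n)$ time.

During a query, keep a list of blocks whose concatenation is $P$, starting with the list from Lemma 3(ii). Call $1$, $m$ and the indices of the endpoints of listed blocks *marks*. When a block enters the list, compute near and far from each vertex of $Q$ to its interior, in $O(\log n)$ time.

The search for $s^*$ keeps two integers $\ell<r$, initially $1$ and $m+1$. While $r-\ell>1$, it asks about any mark $s$ with $\ell<s<r$. It sets $\ell=s$ on "yes" and $r=s$ on "no". If there is no such mark, then $\ell$ and $r$ are the ends of a listed block, and the search first creates a mark by replacing this block with its halves. Finally it outputs $\ell$. The search for $t^*$ is the mirror image and shares the same list.

Whatever the answers, the blocks split by one search are strictly nested, so their lengths are distinct. Hence only $O(1)$ blocks of each length ever enter the list, and there are $O(\log n)$ marks. Each search asks about each mark at most once, so the algorithm has $O(\log n)$ rounds.

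The current indices are always marks. So every index set in the definitions of $\alpha$, $\omega$ and $\mu$ is a union of marks and interiors of listed blocks. One scan of the list therefore gives $V(s,t)$ in $O(\log n)$ time. The total is $O(\log^2 n)$, and the answer is correct by Lemma 2. ∎

## 4. Four vertices

It remains to compute link.

**Lemma 4.** *Let $H$ be a directed graph with $M$ arcs on $N\ge2$ points, ordered as in Fact B. In $O((N+M)\log^2N)$ time one can build a structure of size $O((N+M)\log N)$ that computes $\operatorname{link}(b,c;H)$ for any $b,c$ in $O(\kappa(N)\log^2N)$ time.*

*Proof.* Build a balanced binary tree over the order, and identify each node with the set $X$ of points below it. Let $X^+$ consist of $X$ and its out-neighbors. Apply Fact A to every $X$ and $X^+$. On each level these sets have total size $O(N+M)$, which gives the preprocessing bounds.

Given $b$ and $c$, put
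$$L(X)=\max\{\operatorname{near}(b,X),\operatorname{near}(c,X^+)\},\qquad U(X)=\max\{\operatorname{far}(b,X),\operatorname{near}(c,X^+)\}.$$
Among the pairs $(p,p')$ in the definition of link, the best one with $p\in X$ has cost between $L(X)$ and $U(X)$. At a leaf the two bounds coincide.

Descend from the root one level at a time. Compute $L$ and $U$ at all visited nodes of the level, and let $R$ be the least $U$ seen so far. Then *expand* those of the nodes that have $L(X)<R$, that is, visit their children. Return the final $R$.

We always have $R\ge\operatorname{link}(b,c;H)$. Suppose that this is strict at the end, and hence throughout, and let $(p,p')$ be an optimal pair. Every node containing $p$ then has $L<R$, so we reach the leaf $p$. There $U=\operatorname{link}(b,c;H)$, a contradiction.

An expanded node has $L(X)<R\le U(X)$, and hence
$$\operatorname{near}(b,X)<R\le\operatorname{far}(b,X).$$
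So the open disk of radius $R$ about $b$ separates two consecutive points of $X$. The nodes of one level are disjoint and are tested against the same $R$, so at most $\kappa(N)$ of them are expanded. We visit $O(\kappa(N)\log N)$ nodes and spend $O(\log N)$ time at each. ∎

**Proof of Theorem (b).** Keep the structure from (a), and apply Fact B and Lemma 4 to each block in both directions. This takes $O(n\log^2n)$ space. With the first order of Fact B it takes $O(n^{1+\varepsilon})$ time.

Run the query as in (a). When a block enters the list, also compute its link value in the direction of $P$. The first two terms of $\mu(s,t)$ are three-vertex queries on paths of $T$, which (a) answers. The third is the least link value of a listed block between the marks $t$ and $s$. So the $O(\log n)$ rounds take $O(\log^3n)$ time in total.

Since $O(1)$ blocks of each length enter the list, the link values take
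$$O\Bigl(\sum_{j\le\log_2 n}\kappa(2^j+1)\log^2n\Bigr)$$
time. For the two orders of Fact B this is $O(n^{1/2+\varepsilon})$, after renaming $\varepsilon$, and $O(\sqrt n\log^2n)$, respectively. ∎

## 5. Local graphs

The remaining oracles of [1] need just one call to Lemma 4. The reduction is that of [1], and we include it for completeness.

A graph $G$ on points in the plane is *$\lambda$-local* if any two vertices in a disk are joined by a path inside the concentric disk of $\lambda$ times the radius. Given vertices $u,v$ and points $a,b$, let $D$ be the minimum of $d(P,(a,b))$ over all paths $P$ from $u$ to $v$ in $G$.

**Corollary.** *A $\lambda$-local graph with $n$ vertices and $M$ edges can be preprocessed in $O^*(n+M)$ time and $O((n+M)\log n)$ space so that a number $\rho$ with $\rho\le D\le\lambda\rho$ can be computed in $O^*(\sqrt n)$ worst-case time. In particular, the answer is exact for $\lambda=1$. If $a=u$ and $b=v$, then also $D\le(\lambda+1)\rho/2$.*

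*Proof.* Direct every edge both ways, and use Lemma 4 to compute
$$\rho=\max\{\|u-a\|,\ \|v-b\|,\ \operatorname{link}(a,b;G)\}.$$
Every walk matches $u$ to $a$, matches $v$ to $b$, and passes from $a$ to $b$ at a vertex or along an edge. So $\rho\le D$.

Let $(p,p')$ attain the link value. Locality gives a path from $u$ to $p$ within distance $\lambda\rho$ of $a$, and a path from $p'$ to $v$ within distance $\lambda\rho$ of $b$. Follow the first path until it meets the second, and then follow the second. If they do not meet, join them by the edge $pp'$. This shows $D\le\lambda\rho$.

If $a=u$ and $b=v$, apply locality instead to the disks with diameters $up$ and $p'v$. The two paths then stay within $(\lambda+1)\rho/2$ of $u$ and $v$, respectively. ∎
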